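\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\title{Semi-invariant functions on the twistor spaces of Joyce metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}{\overline}
\newcommand{\proofend}{\hfill$\square$}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\begin{abstract}
We give a short proof of Honda's theorem that the twistor space of any Joyce metric on $n\mathbf{CP}^2$ has a projective model, defined by two quadratic equations in a $\mathbf{CP}^4$-bundle over $\mathbf{CP}^1$, in which the union of the two-dimensional torus orbits is embedded. The proof rests on one identity between two local sections of the invariant pencil. This identity produces the map to the model and puts it in a monomial form whose inverse can be read off.
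\end{abstract}

\maketitle

\section{Introduction}

D.\,Joyce \cite{J95} wrote down $T^2$-invariant self-dual metrics on $\mathscr H^2\times T^2$ which, for suitable integral data, extend over $n\mathbf{CP}^2$. The twistor space $Z$ of the extended metric carries an action of $G=(\mathbf C^*)^2$, and it has been described in two stages.

\begin{itemize}
\item A.\,Fujiki \cite{F00} showed that the closures of the two-dimensional orbits are the components of the members of a pencil, and that exactly $n+2$ members are reducible.

\item N.\,Honda \cite{Hon08-2} constructed meromorphic maps $\tilde\Phi$ from $Z$ to 3-folds $X$ of the form $\xi_1\xi_2=P(\lambda)$, $\xi_3\xi_4=Q(\lambda)$. His main theorem \cite[Theorem 2.8]{Hon08-2} says that when a certain intersection number is one, $\tilde\Phi$ is biholomorphic on the union $U$ of the two-dimensional orbits. This set contains the twistor space of $\mathscr H^2\times T^2$.
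\end{itemize}
The aim of this note is to deduce the second result directly from the first.

Honda's proof starts from divisors obtained in \cite{Hon08-1} by a recursive procedure, whose linear equivalence classes are found through the injectivity of a restriction map in cohomology. He assembles them into a linear system, blows up the target, and cuts the resulting bundle down to rank four. He then computes the degree of the map, and checks case by case that no two-dimensional orbit is contracted.

We replace these steps by a local observation. Near a reducible member, the pencil has two local sections $\sigma^+$ and $\sigma^-$, one through each component, such that
\[
\sigma^+(t)=t^{w}\cdot\sigma^-(t)
\]
for an explicit one-parameter subgroup $w\neq0$ of $G$ (Lemma \ref{lemma-sections}). It follows that the functions on $U$ which transform by a given character form a line bundle on $\mathbf{CP}^1$. Trivializing a twist of this bundle gives a component of $\tilde\Phi$, together with its local expression as a monomial (Proposition \ref{prop-y}). The theorem is then a matter of looking at these monomials (Theorem \ref{thm-main}). No result of \cite{Hon08-1, Hon08-2} is used, and neither is any cohomology group of $Z$ of positive degree. Lemma \ref{lemma-compare} is needed only to recognize our map and our hypothesis as Honda's.

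Some of the ideas have precedents. The theorem and the form of the equations are due to Honda, who treated a case with $n=4$ earlier in \cite{Hon06}. Local models of the action near its fixed points are used by Fujiki \cite{F00} and by D.\,Wright \cite{W08}. In Wright's work, which builds on Donaldson--Fine \cite{DF06}, the vectors $w$ appear as the orders of the zeros and poles of a $G$-valued function on a twistor line. For algebraic torus actions, describing a variety one character at a time by sheaves on a quotient is the method of Altmann--Hausen \cite{AH06}, and the non-separated curve of orbits is used by Hausen--S\"u\ss\ \cite{HS10}. We borrow this point of view but need none of their theorems.

\vspace{2mm}
{\bf Notations.}
$F$ is the natural square root of $-K_Z$; it has degree two on twistor lines. A bar denotes the image under the real structure. Characters $\chi$ and one-parameter subgroups $s\mapsto s^w$ of $G$ are written additively, and are paired by $\chi(s^w)=s^{\pair{\chi}{w}}$. A function $h$ has {\em weight} $\chi$ if $h(gz)=\chi(g)h(z)$ for all $g\in G$. For an integer $p$ we put $[p]_+=\max(p,0)$.

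\section{Construction of the projective models}

Fix a Joyce metric on $n\mathbf{CP}^2$, let $Z$ be its twistor space, and put $k=n+2$. The $T^2$-action is free outside a cycle of $k$ spheres. Let $v_1,\dots,v_k$ be the primitive one-parameter subgroups fixing the successive spheres, with signs chosen so that $v_1,\dots,v_k,-v_1,\dots,-v_k$ are in cyclic order. The only result on $Z$ that we quote is Fujiki's description of the orbits, which is already needed to state the theorem. We give it in the form recalled at the beginning of \cite[\S 2]{Hon08-2}.

\begin{prop}[Fujiki \cite{F00}]\label{prop-Fujiki}
The $T^2$-invariant sections of $F$ define a pencil with the following properties.

(i) All but $k$ members are smooth toric surfaces under $G$, whose fan has the rays spanned by $\pm v_1,\dots,\pm v_k$. They have a common toric boundary $C=\sum_{a=1}^k(C_a+\ol C_a)$, where $C_a$ and $\ol C_a$ correspond to $v_a$ and $-v_a$. The cycle $C$ is the base locus, and it lies over the cycle of spheres.

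(ii) The other members are $S_a^++S_a^-$ $(1\le a\le k)$, where $S_a^\pm$ are conjugate smooth toric surfaces. Their intersection is the twistor line $L_a$ through the point $C_a\cap C_{a+1}$, where $C_{k+1}=\ol C_1$.

(iii) The union of the two-dimensional orbits is
\[
U=Z\setminus(C\cup L_1\cup\dots\cup L_k),
\]
and $G$ acts freely on it.
\end{prop}

Thus the pencil defines a $G$-invariant submersion $\Psi:U\to\mathbf{CP}^1$ with $\Psi^*\mathscr O(1)=F|_U$. Each fiber is a single orbit, except over $k$ points $\lambda_1,\dots,\lambda_k$, where it consists of the two orbits $S_a^\pm\cap U$. We take sections $u_1,u_2$ defining the first two reducible members and use the coordinate $\lambda=u_2/u_1$, so that $\lambda_1=\infty$ and $\lambda_2=0$.

Fix a smooth real member $S$. By adjunction, any other member cuts out on $S$ an anticanonical divisor. This divisor contains the anticanonical divisor $C$, and so equals $C$. In particular $(S_a^++S_a^-)|_S=C$. Both surfaces $S_a^\pm$ pass through the node $C_a\cap C_{a+1}$, so near this node each of them cuts out one branch of $C$, with multiplicity one. We name them so that $S_a^+$ cuts out $C_{a+1}$ and $S_a^-$ cuts out $C_a$. Finally we put
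\begin{equation}\label{w}
w_a=v_{a+1}-v_a\neq 0\qquad(1\le a\le k,\ \ v_{k+1}=-v_1).
\end{equation}

\begin{lemma}\label{lemma-sections}
Let $\lambda_0\in\mathbf{CP}^1$. Put $w=w_a$ if $\lambda_0=\lambda_a$, and $w=0$ if $\lambda_0$ is none of the $\lambda_a$. On a small disc $\Delta$ with a coordinate $t$ centered at $\lambda_0$, there are holomorphic sections $\sigma^\pm:\Delta\to U$ of $\Psi$ such that
\begin{equation}\label{key}
\sigma^+(t)=t^{w}\cdot\sigma^-(t)\qquad(t\neq0),
\end{equation}
and such that $\sigma^\pm(0)\in S_a^\pm$ if $\lambda_0=\lambda_a$.
\end{lemma}

\noindent Proof.
If $w=0$, take any local section for both $\sigma^+$ and $\sigma^-$. Suppose $\lambda_0=\lambda_a$, and let $o$ be the fixed point $C_a\cap C_{a+1}$. Choose an affine coordinate $t$ on $\mathbf{CP}^1$ whose divisor, as a $G$-invariant meromorphic function on $Z$, is $S_a^++S_a^--S$.

Let $z_1$ and $z_2$ be local equations of $S_a^+$ and $S_a^-$ at $o$. On $S$ they restrict to equations of $C_{a+1}$ and $C_a$. In the toric chart of $S$ at $o$, the subgroup $s^{v_{a+1}}$ multiplies the equation of $C_{a+1}$ by $s$ and fixes that of $C_a$, while $s^{v_a}$ does the reverse. Hence the circle $\{s^w:|s|=1\}$ multiplies $dz_1(o)$ by $s$ and $dz_2(o)$ by $s^{-1}$. Averaging over the circle, we may assume that it multiplies $z_1$ and $z_2$ themselves by $s$ and $s^{-1}$. The function $z_3=z_1z_2/t$ is invariant under the circle and is a local equation of $S$. So $(z_1,z_2,z_3)$ are coordinates on a circle-invariant neighborhood of $o$, and
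\[
t=z_1z_2/z_3,\qquad s^w\cdot(z_1,z_2,z_3)=(sz_1,s^{-1}z_2,z_3)\quad(|s|=1).
\]
Replacing $(z_1,z_2,z_3)$ by $(Rz_1,Rz_2,R^2z_3)$ with $R$ large, we may assume that the chart contains the polydisc of radius $2$. For $|t|<2$ put
\[
\sigma^+(t)=(t,1,1),\qquad \sigma^-(t)=(1,t,1).
\]
Then \eqref{key} holds for $|t|=1$. Both sides are holomorphic on $0<|t|<2$, so it holds throughout. The points $\sigma^\pm(t)$ lie neither on $C\subset\{z_3=0\}$ nor on $L_a=\{z_1=z_2=0\}$, and the pencil takes the value $t$ at them. Hence for small $t$ they lie in $U$, and $\sigma^\pm$ are the required sections.
\proofend

\vspace{2mm}
We always take $\Delta$ so small that $\Delta\setminus\{0\}$ contains none of the $\lambda_a$. The two maps
\begin{equation}\label{charts}
G\times\Delta\longrightarrow U,\qquad (g,t)\longmapsto g\sigma^\pm(t)
\end{equation}
are injective holomorphic maps between 3-folds, and hence are open embeddings. Their images cover $\Psi^{-1}(\Delta)$. If $w=0$ the two maps coincide. If $w\ne0$ their images overlap exactly over $t\neq0$, where they are glued by \eqref{key}.

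For a character $\chi$ we put
\begin{equation}\label{lm}
l_a(\chi)=|\pair{\chi}{w_a}|,\qquad m(\chi)=\frac12\sum_{a=1}^k l_a(\chi).
\end{equation}

\begin{prop}\label{prop-y}
For every character $\chi$, the number $m=m(\chi)$ is an integer, and there is a section $y_\chi\in H^0(Z,mF)$ with the following property. Over each disc $\Delta$ as above, in a suitable frame of $\mathscr O(m)$,
\begin{equation}\label{mono}
y_\chi(g\sigma^\pm(t))=t^{[\pm\pair{\chi}{w}]_+}\,\chi(g).
\end{equation}
Its divisor is
\begin{equation}\label{Y}
Y_\chi=\sum_{a=1}^k\Big([\pair{\chi}{w_a}]_+\,S_a^++[-\pair{\chi}{w_a}]_+\,S_a^-\Big).
\end{equation}
\end{prop}

\noindent Proof.
Let $\mathscr L_\chi$ be the sheaf on $\mathbf{CP}^1$ whose sections over an open set $V$ are the holomorphic functions of weight $\chi$ on $\Psi^{-1}(V)$. Put $p=\pair{\chi}{w}$. By \eqref{key} and \eqref{charts}, for $V\subset\Delta$ such a function $h$ is the same thing as a pair of holomorphic functions $h^\pm=h\circ\sigma^\pm$ on $V$ with $h^+=t^ph^-$ for $t\ne0$. These pairs are exactly the holomorphic multiples of $(t^{[p]_+},t^{[-p]_+})$. So $\mathscr L_\chi$ is a line bundle, and $\mathscr L_\chi\otimes\mathscr O(m)$ is trivial for a unique integer $m$.

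Let $y_\chi$ be a trivializing section. Over $\Delta$ it is the above generator tensored with a frame of $\mathscr O(m)$, which is \eqref{mono}. Regarded as a section of $\Psi^*\mathscr O(m)=mF|_U$, it extends over $Z$ by Hartogs' theorem, since $Z\setminus U$ is a curve. Formula \eqref{Y} follows from \eqref{mono}. The conjugate surfaces $S_a^\pm$ each have degree one on a twistor line, because their sum has degree two. Taking degrees in \eqref{Y} gives $2m=\sum_a l_a(\chi)$.
\proofend

\vspace{2mm}
The section $y_\chi$ may be multiplied by any non-zero constant. We have $m(-\chi)=m(\chi)$ and $Y_{-\chi}=\ol Y_\chi$. By \eqref{mono}, the product $y_\chi y_{-\chi}$ equals $t^{|\pair{\chi}{w}|}$ over $\Delta$, in the product frame. It is therefore the pull-back of a section $P_\chi$ of $\mathscr O(2m(\chi))$ with divisor $\sum_a l_a(\chi)\lambda_a$. In the frame $u_1^{2m(\chi)}$ this reads
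\[
P_\chi=c\prod_{2\le a\le k}(\lambda-\lambda_a)^{l_a(\chi)},\qquad c\neq0 .
\]

\begin{definition}\label{def-X}
{\em
For two characters $\chi$ and $\psi$, put $\mathscr E=\mathscr O(m(\chi))^{\oplus2}\oplus\mathscr O(m(\psi))^{\oplus2}$. We regard $\mathscr E$ as the open subset $\{\xi_0\neq0\}$ of the $\mathbf{CP}^4$-bundle $\mathbf P(\mathscr E\oplus\mathscr O)$. Let $X$ be the subvariety of this bundle defined by
\begin{equation}\label{X}
\xi_1\xi_2=P_\chi\,\xi_0^2,\qquad \xi_3\xi_4=P_\psi\,\xi_0^2 .
\end{equation}
Let $\tilde\Phi:Z\to X$ be the meromorphic map over $\mathbf{CP}^1$ given by
\[
\xi_0=1,\qquad(\xi_1,\xi_2,\xi_3,\xi_4)=(y_\chi,\,y_{-\chi},\,y_\psi,\,y_{-\psi}).
\]
It is holomorphic on $U$ and sends $U$ into $X\cap\mathscr E$.
}
\end{definition}

We next check that Honda's maps are among these. For $1\le i\le k$, let $\chi_i$ be a primitive character with $\pair{\chi_i}{v_i}=0$. As a function on $S\setminus C\simeq G$, it extends to the quotient map $S\to\mathbf{CP}^1$ by the subgroup $v_i$. Let $f_i$ and $\ol f_i$ be the two invariant fibers of this map, and choose the sign of $\chi_i$ so that its divisor on $S$ is $\ol f_i-f_i$. Honda uses a divisor $Y_i\in|m_iF|$ such that
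\begin{itemize}
\item[$(*)$] $Y_i$ is a combination of the $S_a^\pm$ containing no conjugate pair, and $Y_i|_S=m_iC-f_i+\ol f_i$.
\end{itemize}
Let $y_i$ be a section defining $Y_i$. For $i\neq j$, his map is given over $\lambda=u_2/u_1$ by the fiber coordinates
\[
(y_i/u_1^{m_i},\ \ol y_i/u_1^{m_i},\ y_j/u_1^{m_j},\ \ol y_j/u_1^{m_j}),
\]
and his 3-fold is defined by the equations expressing $y_i\ol y_i$ and $y_j\ol y_j$ in terms of $\lambda$. By part (i) of the next lemma, these are the map and the 3-fold of Definition \ref{def-X} for $(\chi,\psi)=(\chi_i,\chi_j)$.

\begin{lemma}\label{lemma-compare}
(i) The conditions $(*)$ have exactly one solution, namely $m_i=m(\chi_i)$ and $Y_i=Y_{\chi_i}$.
(ii) For $i\ne j$ we have $(f_i\cdot f_j)_S=|\det(\chi_i,\chi_j)|$.
\end{lemma}

\noindent Proof.
(i) The function $y_{\chi_i}/u_1^{m(\chi_i)}$ restricts on $S$ to a non-zero multiple of $\chi_i$, and $u_1|_S$ has divisor $C$. Together with \eqref{Y}, this shows that $Y_{\chi_i}$ satisfies $(*)$. Conversely, let $Y_i$ satisfy $(*)$. The function $y_i/u_1^{m_i}$ has a $G$-invariant divisor, so it has some weight, and restriction to $S$ shows that this weight is $\chi_i$. Thus $y_i$ is a section of $\mathscr L_{\chi_i}\otimes\mathscr O(m_i)$. It has no zero on $\mathbf{CP}^1$, because $Y_i$ contains no whole member of the pencil. Hence $m_i=m(\chi_i)$, and $y_i$ is a constant multiple of $y_{\chi_i}$.

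(ii) General fibers of $\chi_i$ and $\chi_j$ meet $C$ only away from its nodes, on $C_i\cup\ol C_i$ and on $C_j\cup\ol C_j$ respectively. So they meet each other only in $S\setminus C\simeq G$. There they meet transversally in a coset of $\ker\chi_i\cap\ker\chi_j$, a group of order $|\det(\chi_i,\chi_j)|$.
\proofend

\vspace{2mm}
We can now prove Honda's theorem.

\begin{thm}\label{thm-main}
If $\chi,\psi$ is a basis of the character lattice, then $\tilde\Phi:Z\to X$ is bimeromorphic, and it maps $U$ biholomorphically onto a dense Zariski open subset of $X$ contained in $\mathscr E$. In particular, this holds for Honda's map whenever $(f_i\cdot f_j)_S=1$.
\end{thm}

\noindent Proof.
Since $\tilde\Phi$ is a map over $\mathbf{CP}^1$, we may work over one disc $\Delta$ of Lemma \ref{lemma-sections}. Put $p=\pair{\chi}{w}$ and $q=\pair{\psi}{w}$. Changing the sign of $\chi$ or $\psi$ only exchanges $\xi_1$ with $\xi_2$ or $\xi_3$ with $\xi_4$, so we may assume $p,q\ge0$. By hypothesis $(\alpha,\beta)=(\chi(g),\psi(g))$ identifies $G$ with $(\mathbf C^*)^2$. In the frames of Proposition \ref{prop-y}, the part of $X\cap\mathscr E$ over $\Delta$ is
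\[
X_\Delta=\{(t;\xi_1,\xi_2,\xi_3,\xi_4):\ \xi_1\xi_2=t^p,\ \ \xi_3\xi_4=t^q\},
\]
and \eqref{mono} says that
\begin{equation}\label{local}
\begin{aligned}
\tilde\Phi(g\sigma^+(t))&=(t;\ t^p\alpha,\ \alpha^{-1},\ t^q\beta,\ \beta^{-1}),\\
\tilde\Phi(g\sigma^-(t))&=(t;\ \alpha,\ t^p\alpha^{-1},\ \beta,\ t^q\beta^{-1}).
\end{aligned}
\end{equation}
The first line is a biholomorphism from $G\times\Delta$ onto $X_\Delta\cap\{\xi_2\xi_4\neq0\}$, with inverse $(\alpha,\beta)=(\xi_2^{-1},\xi_4^{-1})$. The second is a biholomorphism onto $X_\Delta\cap\{\xi_1\xi_3\neq0\}$, with inverse $(\alpha,\beta)=(\xi_1,\xi_3)$. So $\tilde\Phi:U\to X$ is a local biholomorphism, and it is injective on each orbit.

A fiber of $\Psi$ over $\Delta$ contains two orbits only when $t=0$ and $w\neq0$. In that case $(p,q)\neq(0,0)$. By \eqref{local}, $\xi_1\xi_3$ then vanishes on the image of the first orbit and nowhere on the image of the second. Hence $\tilde\Phi$ is injective on $U$, and so it is an open embedding there.

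By the same formulas, the points of $X_\Delta$ outside the image are those with $\xi_1\xi_3=\xi_2\xi_4=0$, and they occur only over the $\lambda_a$. Thus $X\setminus\tilde\Phi(U)$ is the union of the surface $X\cap\{\xi_0=0\}$ and algebraic subsets of $k$ fibers of $X$. It has dimension two. Every component of $X$ has dimension at least three, since $X$ is defined by two equations in a smooth 5-fold. Therefore $\tilde\Phi(U)$ is dense and Zariski open, and $\tilde\Phi$ is bimeromorphic. The last assertion follows from Lemma \ref{lemma-compare}.
\proofend

\vspace{2mm}
Since $v_i,v_{i+1}$ is a basis of the lattice of one-parameter subgroups, the pair $\chi_i,\chi_{i+1}$ always satisfies the hypothesis. So every Joyce metric on $n\mathbf{CP}^2$ has such a model. The curves removed from $Z$ to form $U$ lie over the cycle of spheres. Hence the twistor space of $\mathscr H^2\times T^2$ lies in $U$, and it is embedded in the rank-4 vector bundle $\mathscr E$ as an open subset of the 3-fold \eqref{X}. For Honda's choice of characters, the exponents in the equations are given by \eqref{lm} in closed form:
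\[
l_a(\chi_i)=|\det(v_i,\,v_{a+1}-v_a)|.
\]

Finally, suppose only that $d=|\det(\chi,\psi)|$ is non-zero. Then $g\mapsto(\alpha,\beta)$ is an unramified covering of degree $d$, and the rest of the proof is unchanged. So $\tilde\Phi|_U$ is an unramified covering of degree $d$ of the Zariski open subset described in the proof. With Lemma \ref{lemma-compare} (ii), this recovers the degree formula \cite[Lemma 2.7]{Hon08-2}.

\end{document}
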